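\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbf R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\op}{\operatorname{Op}_h}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\sch}{\mathcal S}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}

\begin{document}

\title{Wave packets and complex limit bicharacteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dencker's theorem on nonsolvability at limits of semibicharacteristics. It concerns pseudodifferential operators whose complex principal symbol has double characteristics, and whose normalized subprincipal symbol has an imaginary part making a large change of sign from $-$ to $+$. Our approximate solutions of the adjoint equation are time integrals of a single wave packet, stretched along the grazing Lagrangean space. Taylor's formula and a Picard iteration then take the place of the microlocal normal form and the eikonal equation.
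\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a classical pseudodifferential operator of order $m$ on an $n$-dimensional $C^\infty$ manifold $X$, with principal symbol $p$ and subprincipal symbol $p_s$. We are concerned with obstructions to solving $Pu=v$ for smooth $v$. The oriented bicharacteristics of $\re ap$, where $a\neq0$, are known as the semibicharacteristics of $p$. When $P$ is of principal type, local solvability holds precisely when $\im ap$ never passes from negative to positive values along these curves. This is condition $(\Psi)$, see \cite[Section 26.4]{H} for the necessity and \cite{D06} for the sufficiency.

At the double characteristics, where $p=dp=0$, the subprincipal symbol enters. Mendoza and Uhlmann \cite{MU} and Mendoza \cite{Men} showed, for classes of real principal symbols with involutive double characteristics, that a sign change of $\im p_s$ on a limit of bicharacteristics prevents solvability. Dencker \cite{D16} extended this to real symbols whose Hamilton field is controlled along a family of Lagrangean spaces, and in \cite{D20} he allowed complex symbols whose Hamilton field is nearly real.

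The proof in \cite{D20} first reduces $P^*$ to a normal form, uniformly along the converging curves. This takes two conjugations with Fourier integral operators, the Malgrange preparation and division theorems, and a calculus of type $(1-\ve,\ve)$. Then an eikonal equation and a sequence of transport equations are solved in rescaled symbol classes.

We shall prove the same theorem without a normal form or an eikonal equation. A wave packet is moved along the semibicharacteristic by the linearized flow, and integrated in time. The main point is the shape of the packet. If it is suitably long in the Lagrangean directions and short in the others, then after multiplication by an affine function the operator acts on it as a real quadratic Hamiltonian, plus a scalar, plus a small error. The scalar gives the decay at the ends of the curve, and the error is removed by iteration.

Several ingredients are borrowed. From \cite{D16,D20} we take the ideas of making the frequency a power of $|H_p|^{-1}$, of treating $\im ap$ as a perturbation, and of stopping where the amplitude has become small. Quasimodes were built by integrating coherent states along a trajectory by Paul and Uribe \cite{PU}, and for nonselfadjoint operators by Arnaiz \cite{A}. The expansion around a quadratic propagator goes back to Hagedorn \cite{Hag} and Combescure and Robert \cite{CR97}. No result from \cite{D16,D20} is used. Apart from H\"ormander's a priori estimate \eqref{apriori}, we only need basic properties of the Weyl calculus.

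\section{Statement of results}

We take $P$ properly supported and acting on half densities. Then $p_s$ is invariantly defined, and the Weyl symbol of $P$ in any chart is $p+p_s$ modulo $S^{m-2}$.

Let $\Gamma_j\subset p^{-1}(0)$, $j=1,2,\dots$, be compact arcs of bicharacteristics of $\re a_jp$, where $a_j\in C^\infty$. We assume that they lie in a fixed compact subset of $T^*X\setminus0$, and that
\begin{equation}\label{h1}
|\Gamma_j|\le C,\qquad 0<\kappa_j=\min_{\Gamma_j}|H_p|\to0 ,
\end{equation}
where $|\Gamma_j|$ is the arc length. The multipliers shall be uniform and make the Hamilton field nearly real:
\begin{equation}\label{h2}
|a_j|^{-1}+|a_j|+|da_j|\le C,\qquad |\im (a_jH_p)|\le C\kappa_j^{14/3}|H_p|\qquad\text{on }\Gamma_j .
\end{equation}
A curve $\Gamma\subset S^*X$, possibly a point, is a \emph{limit semibicharacteristic} if the radial projections of a subsequence of the $\Gamma_j$ converge to it as parametrized curves.

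\begin{defn}
A \emph{grazing Lagrangean space} of $\Gamma_j$ is a family $L_j$ of Lagrangean subspaces of $\operatorname{Ker}d\re (a_jp)$ along $\Gamma_j$ which is invariant under the linearized flow of $H_{\re a_jp}$.
\end{defn}

We assume that there are such spaces for which, on $\Gamma_j$ and for all $v\in L_j$,
\begin{align}
|\partial_vH_p|&\le C|H_p|\,|v|,\label{h3}\\
|\partial_v(dp\wedge d\ol p)|&\le C\kappa_j^{4/3}|H_p|^2|v|.\label{h4}
\end{align}
Here $\partial_v$ differentiates the coefficients in the direction $v$. By \eqref{h2} we have $|dp\wedge d\ol p|\le C\kappa_j^{14/3}|H_p|^2$, so the choice of charts only affects the constants. Finally, there shall be interior points $w_j$ of $\Gamma_j$ such that
\begin{equation}\label{h5}
\frac1{|\log\kappa_j|}\,\min_{w\in\partial\Gamma_j}\int_{w_j}^{w}\frac{\im (a_jp_s)}{|H_p|}\,ds\to\infty ,
\end{equation}
where $s$ is the oriented arc length.

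\begin{defn}
$P$ is \emph{microlocally solvable} at a compact set $\Gamma\subset S^*X$ if, for some integer $N$, each $v\in H^{loc}_{(N)}(X)$ admits $u\in\mathcal D'(X)$ with $\wf(Pu-v)\cap\Gamma=\emptyset$.
\end{defn}

\begin{thm}[Dencker \cite{D20}]\label{main}
If \eqref{h1}--\eqref{h5} hold, then $P$ is not microlocally solvable at any limit semibicharacteristic of $\{\Gamma_j\}$.
\end{thm}

\begin{rem}\label{compare}
This contains the main theorem of \cite{D20} in full. There the curves are drawn on $S^*X$, and $H_{\re a_jp}/|H_p|$ is uniformly nondegenerate on them. Their lifts through points with $|\xi|=1$ therefore have bounded length and stay in a compact set, and \eqref{h1}--\eqref{h4} carry over by homogeneity. The integrand in \eqref{h5} changes by a positive factor whose logarithm is bounded and uniformly Lipschitz, and the proof of Lemma~\ref{well} allows any such factor. Condition $(\Psi)$ and the bounds on higher derivatives of $\Gamma_j$ and $a_j$, which are also assumed in \cite{D20}, will not be needed. Nor do we require the curves to be embedded.
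\end{rem}

Solvability will be used only through \cite[Lemma 26.4.5]{H}. It states that if $P$ is microlocally solvable at $\Gamma\subset S^*Y$, where $Y\Subset X$ is open, then
\begin{equation}\label{apriori}
\mn u_{(-N)}\le C\big(\mn{P^*u}_{(\nu)}+\mn u_{(-N-n)}+\mn{Au}_{(0)}\big),\qquad u\in C_0^\infty(Y),
\end{equation}
for some integers $N$, $\nu$ and some properly supported pseudodifferential operator $A$ with $\wf(A)\cap\Gamma=\emptyset$. The norms are the $L^2$ Sobolev norms.

In Section~\ref{symbol} we expand the symbol along the curves, and in Section~\ref{packets} we define the wave packets. The approximate solutions are constructed in Section~\ref{transport}. In Section~\ref{proof} we bound them from below and contradict \eqref{apriori}.

\section{The symbol along the semibicharacteristics}\label{symbol}

Fix a limit semibicharacteristic $\Gamma$ and a subsequence converging to it. From now on $j$ is large and is mostly omitted. The constants in $O(\cdot)$, $\ls$ and $\cong$ are independent of $j$ and of the point on the curve. We put
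\[
\ve=\kappa^{1/6},\qquad\text{so that}\qquad \kappa^{14/3}=\ve^4\kappa^4,\qquad\kappa^{4/3}=\ve^2\kappa .
\]

First we choose coordinates. By the Arzel\`a--Ascoli theorem we may assume that the $\Gamma_j$, parametrized on $[0,1]$ with constant speed, converge uniformly to a curve $\gamma_\infty$ which projects into $\Gamma$. Divide $[0,1]$ into finitely many intervals, so that the $k$th arc of $\gamma_\infty$ lies over the domain of a chart $\phi_k$. We can arrange that $\phi_{k+1}=\phi_k$ near the base point where the two arcs meet. Indeed, if $G_1$ is the affine part of the germ $G=\phi_k\circ\phi_{k+1}^{-1}$, then cutting off $G-G_1$ to a small ball extends this germ to a diffeomorphism of $\br^n$. We compose $\phi_{k+1}$ with it, for $k=1,2,\dots$ in turn.

We use the same division for $\Gamma_j$, which thus becomes a smooth curve in $\br^{2n}$. Near a point of the curve, symbols are read in the chart in use at that point. This is unambiguous in balls of a fixed radius.

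Write $ap/\kappa=f+ig$ with $f,g$ real, and parametrize the curve by $\dot\gamma=H_f(\gamma)$, $t\in I=[T_-,T_+]$. Since $L(t)\subset\operatorname{Ker}df$ is Lagrangean, it contains $\dot\gamma(t)$. Hence \eqref{h3} bounds the derivative of $\log|H_p|$ with respect to arc length, and \eqref{h1}, \eqref{h2} give
\[
|H_p|\cong\kappa,\qquad |\dot\gamma|=|df|\cong1,\qquad |dg|\ls\ve^4\kappa^4,\qquad |I|\ls1 .
\]
As $p=0$ on the curve, we have $(ap)''=ap''+da\otimes dp+dp\otimes da$ there. So by \eqref{h3},
\begin{equation}\label{hess}
|f''|+|g''|\ls\kappa^{-1},\qquad |f''v|+|g''v|\ls|v|\quad\text{for }v\in L(t).
\end{equation}
In particular $|\ddot\gamma|\ls1$. Thus there is a fixed $c_0>0$ such that, for a fixed Riemannian distance on $T^*X$,
\begin{equation}\label{inj}
\dist(\gamma(\tau),\gamma(t))\gs|\tau-t|\qquad\text{when }|\tau-t|\le c_0 .
\end{equation}

\begin{lem}\label{well}
After shrinking $I$ and translating $t$, the function
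\[
W(t)=\kappa^{-1}\int_0^t\im(ap_s)(\gamma(\tau))\,d\tau
\]
is nonnegative on $I\ni0$, and $W(T_\pm)/|\log\kappa|\to\infty$.
\end{lem}

\begin{proof}
The integral in \eqref{h5} is $W_1=\int\beta\,dW$ with $\beta=\kappa|\dot\gamma|/|H_p|$. We have $\beta\cong1$ and $\dot\beta=O(1)$. Start the integration, and put $t=0$, at a minimum point of $W_1$. This preserves \eqref{h5} and makes $W_1\ge0$. Integration by parts gives
\[
W_1(t)/\beta(t)=W(t)+\int_0^tW_1\,d(1/\beta),
\]
so $W_1(T_+)\ls\max_{[0,T_+]}W$ by Gronwall's lemma. In the same way $W_1(T_-)\ls\max_{[T_-,0]}W$. Take the two maximum points of $W$ as new endpoints, and a minimum point of $W$ between them as new origin.
\end{proof}

Let $S(t,\tau)$ be the fundamental matrix of the linearized equation $\dot z=H_f'(\gamma(t))z$. Let $\Delta_t(z)$ be the distance from $z\in\br^{2n}$ to $L(t)$.

\begin{lem}\label{flow}
For $t,\tau\in I$ we have
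\[
\Delta_t(S(t,\tau)z)\ls\Delta_\tau(z),\qquad |S(t,\tau)z|\ls|z|+\kappa^{-1}\Delta_\tau(z).
\]
\end{lem}

\begin{proof}
A solution which starts in $L$ stays in $L$, so $S(t,\tau):L(\tau)\to L(t)$ and its inverse are bounded by \eqref{hess}. Now $\Delta_t(z)$ is the maximum of the symplectic product of $z$ with unit vectors in $L(t)$, and $S$ preserves this product. This gives the first estimate. By \eqref{hess} every solution satisfies $|\dot z|\ls|z|+\kappa^{-1}\Delta_t(z)$, so the second follows from Gronwall's lemma.
\end{proof}

Let $q_t(z)$ be the second order Taylor polynomial of $f(\gamma(t)+z)$ at $z=0$, and $a_t(z)$ the first order Taylor polynomial of $a(\gamma(t)+z)$. The next lemma is the only preparation of the symbol that we need.

\begin{lem}\label{mult}
There is an affine function $b_t(z)$ with $b_t(0)=a(\gamma(t))$, whose coefficients are bounded and continuous in $t$, such that the second order Taylor polynomial of $\kappa^{-1}b_t(z)p(\gamma(t)+z)$ is $q_t+e_1+e_2$. Here $e_1$ is a linear and $e_2$ a quadratic form, and
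\[
|e_1(z)|\ls\ve^4\kappa^4|z|,\qquad |e_2(z)|\ls\ve^2\kappa|z|^2+\kappa^{-1}\Delta_t(z)^2 .
\]
\end{lem}

\begin{proof}
At $\gamma(t)$ we have $\kappa^{-1}a\,dp=df+i\,dg$. For a unit vector $v\in L(t)$ put $\vartheta=\kappa^{-1}ap''v$, which is bounded by \eqref{h3}. Multiplying \eqref{h4} by $|a|^2\kappa^{-2}$ we get
\[
\im\big(\vartheta\wedge(df-i\,dg)\big)=O(\ve^2\kappa),\qquad\text{hence}\qquad \im\vartheta\wedge df=O(\ve^2\kappa).
\]
Since $df(v)=0$, we have $g''v=\im\vartheta+\im(\partial_va/a)\,df+O(|dg|)$. Thus $g''v\wedge df=O(\ve^2\kappa)$.

Let $\pi$ be the orthogonal projection on $L(t)$ and put $\lambda(z)=\w{g''\pi z,df}/|df|^2$. This linear form is bounded by \eqref{hess}, and $g''v-\lambda(v)\,df=O(\ve^2\kappa)$. With $b_t=a_t-ia(\gamma(t))\lambda$ we find
\[
e_1=i\,dg,\qquad e_2(z)=\tfrac i2g''(z,z)-i\lambda(z)\,df(z)+\lambda(z)\,dg(z).
\]
The symmetric bilinear form of $e_2$ is $O(\kappa^{-1})$, and it is $O(\ve^2\kappa)$ when one argument lies in $L(t)$. Writing $z=\pi z+(z-\pi z)$ gives the estimate.
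\end{proof}

\section{The wave packets}\label{packets}

The packets will have width $r$ along $L$, width $r'$ across $L$, and frequency $1/h$, where
\begin{equation}\label{scales}
r=\ve^2\kappa^3,\qquad r'=\ve^3\kappa^4,\qquad h=rr' .
\end{equation}
Take an orthogonal symplectic matrix $\Omega$ mapping $\br^n\times\{0\}$ onto $L(0)$, and put
\[
\Theta_t\zeta=S(t,0)\,\Omega\,(ry,r'\eta),\qquad\zeta=(y,\eta)\in\br^{2n}.
\]
This map multiplies the symplectic form by $h$. Since $r'/\kappa\le r$, Lemma~\ref{flow} gives
\begin{equation}\label{theta}
|\Theta_t\zeta|\ls r|\zeta|,\qquad\Delta_t(\Theta_t\zeta)\ls r'|\zeta| .
\end{equation}

We write $F^w=F^w(y,D_y)$ and $\op(F)=F^w(x,hD_x)$ for the Weyl quantizations, and $\sch=\sch(\br^n)$. Besides pseudolocality, we use two standard facts.

\begin{itemize}
\item[(i)] If $|\partial^\alpha F|\le C_\alpha\w\zeta^l$ for all $\alpha$, then $F^w$ is continuous on $\sch$, with bounds depending only on $l$ and the $C_\alpha$. See \cite[Theorem 18.6.2]{H}.
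\item[(ii)] For each affine symplectic map $\Phi$ there is a unitary $U$ preserving $\sch$ such that $U^{-1}F^wU=(F\circ\Phi)^w$. If $Q_t$ is a real polynomial of degree at most two depending smoothly on $t$, then $D_t+Q_t^w$ has a propagator, and it is such an operator for the Hamilton flow of $Q_t$. See \cite[Theorem 18.5.9]{H} and \cite[Sections 3--5]{CR06}.
\end{itemize}

The Hamilton flow of $q_t(\,\cdot-\gamma(t))$ maps $\gamma(0)+\Theta_0\zeta$ to $\gamma(t)+\Theta_t\zeta$. So (ii), applied after dividing $\xi$ by $h$, gives unitary operators $M(t)$ preserving $\sch$ such that
\begin{gather}
\op(F)M(t)=M(t)(F^t)^w,\qquad\text{where }F^t(\zeta)=F(\gamma(t)+\Theta_t\zeta),\label{egorov}\\
hD_tM(t)=-M(t)(q_t\circ\Theta_t)^w .\label{schr}
\end{gather}
To return to $X$, fix $\chi_k\in C_0^\infty$ supported in the image of $\phi_k$ and equal to $1$ near the base of the $k$th arc of $\gamma_\infty$. For $t$ in the $k$th interval, define
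\[
V(t)\psi=\phi_k^*\big(\chi_kM(t)\psi\big),\qquad\psi\in\sch .
\]
These half densities are supported in a fixed open set $Y\Subset X$ with $\Gamma\subset S^*Y$. We write $u\equiv v$ if every local Sobolev norm of $u-v$ is $O(h^l)$ for every $l$. Note that $\ve$, $\kappa$ and $r$ are positive powers of $h$.

\begin{lem}\label{packet}
Let $\psi$ range over a bounded subset of $\sch$.
\begin{itemize}
\item[(a)] If $|\partial^\alpha F|\le C_\alpha\w z^{\mu}$ for some $\mu\ge0$ and all $\alpha$, and $F$ vanishes of order $l$ at $\gamma(t)$, then $(F^t)^w\psi=O(r^l)$ in $\sch$.
\item[(b)] $\mn{V(t)\psi}_{(\mu)}\ls h^{-\mu}$ for every real $\mu$. At a division point the two definitions of $V(t)\psi$ agree in the sense of $\equiv$.
\item[(c)] Let $Q\in\Psi^\mu(X)$ be properly supported, with Weyl symbol $\sigma_Q$ in the $k$th chart. Let $\chi\in C_0^\infty(T^*\br^n\setminus0)$ be supported over this chart and equal to $1$ near the $k$th arc of $\gamma_\infty$. Then for $t$ in the $k$th interval
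\[
h^\mu QV(t)\psi\equiv V(t)(F^t)^w\psi,\qquad F=h^\mu\chi(x,\xi)\sigma_Q(x,\xi/h).
\]
\end{itemize}
\end{lem}

\begin{proof}
Taylor's formula and \eqref{theta} give $|\partial^\alpha F^t|\le C'_\alpha r^l\w\zeta^{l+\mu}$, so (a) follows from (i).

Let $\chi'\in C_0^\infty$ be equal to $1$ in a ball of fixed radius around $\gamma(t)$. The symbols of $(hD)^\alpha\op(1-\chi')$ vanish in this ball, so (a) and \eqref{egorov} give
\[
M(t)\psi\equiv\op(\chi')M(t)\psi .
\]
Taking $\chi'$ with small support we obtain (b), since $|\xi|\cong1$ at $\gamma(t)$ and consecutive charts agree near the division points. If $\chi'$ is supported where $\chi=\chi_k=1$, then by pseudolocality $h^\mu Q$ acts on the right hand side as $\op(F)$, and $\chi_k$ as the identity, modulo $\equiv$. Now (c) follows from \eqref{egorov}.
\end{proof}

\section{The transport equation}\label{transport}

Let $B_t=(\ol b_t\circ\Theta_t)^w$, with $b_t$ from Lemma~\ref{mult}. By \eqref{theta} this first order differential operator is $\ol{a(\gamma(t))}+O(r)$ on $\sch$.

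\begin{prop}\label{conj}
For $\psi$ in a bounded subset of $\sch$ we have
\[
\kappa^{-1}h^{m-1}P^*V(t)B_t\psi\equiv V(t)\big(h^{-1}(q_t\circ\Theta_t)^w+\omega(t)+R_t\big)\psi .
\]
Here $\omega(t)=\kappa^{-1}\ol{ap_s}(\gamma(t))+O(1)$ is a scalar, $R_t/\ve$ is uniformly continuous as an operator on $\sch$, and both are piecewise continuous in $t$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{packet}(c) to $P^*$. Then $F=\chi\ol p+h\chi\ol p_s+O(h^2)$ in $C_0^\infty$. Since $b=b_t(\,\cdot-\gamma(t))$ is affine, the symbol of $\op(F)\op(\ol b)$ is exactly
\[
F\ol b+\frac h{2i}\{F,\ol b\}=\chi\ol{pb}+hF_1 .
\]
This defines a bounded family $F_1$ in $C_0^\infty$. As $|dp|\cong\kappa$ at $\gamma(t)$, the number $\omega(t)=F_1(\gamma(t))/\kappa$ has the stated form. Let $F_2$ be $\chi\ol{pb}$ minus its second order Taylor polynomial at $\gamma(t)$. By \eqref{egorov} and Lemma~\ref{mult}, the formula holds if $R_t$ has the Weyl symbol
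\[
\frac{\ol e_1\circ\Theta_t}h+\frac{\ol e_2\circ\Theta_t}h+\frac{F_2^t}{\kappa h}+\frac{F_1^t-F_1(\gamma(t))}\kappa .
\]
The first two terms are polynomials, which we estimate by Lemma~\ref{mult} and \eqref{theta}. For the last two we use Lemma~\ref{packet}(a) with $l=3$ and $l=1$. By \eqref{scales} the four bounds are
\[
\frac{\ve^4\kappa^4r}h=\ve,\qquad\frac{\ve^2\kappa r^2+\kappa^{-1}r'^2}h=2\ve,\qquad\frac{r^3}{\kappa h}=\ve\kappa,\qquad\frac r\kappa=\ve^2\kappa^2 .\qedhere
\]
\end{proof}

Fix an integer $K\ge1$, on which the constants may now depend. Let $J=[t_-,t_+]$ be the component of $0$ in $\{t\in I:W(t)\le K|\log\ve|\}$. By Lemma~\ref{well} we have $e^{-W(t_\pm)}=\ve^K$ for large $j$.

We solve the transport equation $(D_t+\omega+R_t)\psi=0$ approximately by Picard iteration. Put $\psi_0(y)=\pi^{-n/4}e^{-|y|^2/2}$ and
\[
\psi_{l+1}(t)=-i\int_0^tR_\tau\psi_l(\tau)\,d\tau,\qquad
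\psi(t)=\exp\Big(-i\int_0^t\omega\,d\tau\Big)\sum_{l<K}\psi_l(t).
\]
Then $\psi_l=O(\ve^l)$ in $\sch$. The exponential factor has modulus $\cong e^{-W}\le1$, because $\im\omega=-\dot W+O(1)$. So we have, in $\sch$,
\begin{equation}\label{psi}
\psi(t)=O(1),\qquad\psi(t_\pm)=O(\ve^K),\qquad(D_t+\omega+R_t)\psi=O(\ve^K).
\end{equation}
The approximate solution is
\begin{equation}\label{udef}
u=\int_JV(t)B_t\psi(t)\,dt\in C_0^\infty(Y).
\end{equation}

\begin{prop}\label{upper}
For all real $\mu$ we have $\mn u_{(\mu)}\ls h^{-\mu}$ and $\mn{P^*u}_{(\mu)}\ls\ve^Kh^{1-m-\mu}$. If $A$ is properly supported and $\wf(A)\cap\Gamma=\emptyset$, then $Au\equiv0$.
\end{prop}

\begin{proof}
The first bound follows from Lemma~\ref{packet}(b). The last statement follows from Lemma~\ref{packet}(c), with $\chi$ supported outside $\wf(A)$. By Proposition~\ref{conj} and \eqref{schr},
\[
\kappa^{-1}h^{m-1}P^*V(t)B_t\psi(t)\equiv-D_t\big(V(t)\psi(t)\big)+V(t)(D_t+\omega+R_t)\psi(t)
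\]
between the division points. Integrate over $J$. By Lemma~\ref{packet}(b) the boundary terms at the division points cancel modulo $\equiv$. The remaining terms are $O(\ve^Kh^{-\mu})$ in $H_{(\mu)}$ by \eqref{psi}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

It remains to show that the packets in \eqref{udef} do not cancel. Put
\[
\rho=\ve\kappa^3=r/\ve .
\]
Since $|\dot W|\ls\kappa^{-1}$, we have $[-\rho,\rho]\subset J$. The following lemma is immediate for uniformly embedded curves. In general it holds because a returning curve is nearly periodic, and then $W$ cannot grow enough.

\begin{lem}\label{return}
If $T\in J$ and $|T|\ge\rho$, then $\dist(\gamma(T),\gamma(0))\gs\rho$.
\end{lem}

\begin{proof}
For $|T|\le c_0$ this is \eqref{inj}. Suppose that $T>c_0$ and that the distance is at most $\rho$. The case $T<-c_0$ is treated in the same way, with $t\le0$ below.

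When $\gamma(\tau)$ is close to $\gamma(t)$, write $\gamma(\tau)=\gamma(t)+z$ in the chart in use at time $t$, and put $\theta=a_t(z)/a(\gamma(\tau))=O(1)$. By \eqref{h2},
\begin{equation}\label{Z}
Z:=\kappa^{-1}a_t(z)H_p(\gamma(\tau))=\theta\dot\gamma(\tau)+O(\ve^4\kappa^4).
\end{equation}
Since $p(\gamma(\tau))=0$, the vector $Z$ is also the Hamilton field at $z$ of the function $\kappa^{-1}a_t(z)p(\gamma(t)+z)$. Taylor's formula gives
\begin{equation}\label{Z2}
\re Z=\dot\gamma(t)+H_f'(\gamma(t))z+O(|z|^2/\kappa),\qquad \im Z=O(\ve^4\kappa^4+|z|/\kappa).
\end{equation}
Define $\tau(t)$ for $t\ge0$ by $\dot\tau=\re\theta$ and $\tau(0)=T$. Then $|z(0)|\ls\rho$ and
\[
\dot z=\re\theta\,\dot\gamma(\tau)-\dot\gamma(t)=H_f'(\gamma(t))z+O(|z|^2/\kappa+\ve^4\kappa^4).
\]
As $\mn S\ls\kappa^{-1}$ by Lemma~\ref{flow}, Duhamel's formula gives $\sup|z|\ls\ve\kappa^2+\kappa^{-2}\sup|z|^2$. By continuity, $|z|\ls\ve\kappa^2$ as long as $t$ and $\tau(t)$ stay in $I$. Then \eqref{Z} and \eqref{Z2} give $\im\theta=O(\kappa)$, so
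\[
\frac d{dt}W(\tau(t))=\kappa^{-1}\im\big(a_t(z)p_s(\gamma(t)+z)\big)+O(1)=\dot W(t)+O(1).
\]
Thus $W(\tau(t))\le W(t)+W(T)+C$.

By \eqref{inj}, $\tau(t)-t$ cannot take the value $c_0$. Hence $\tau(t)>t+c_0$, and $\tau(t)$ continues until it reaches $T_+$. So for each $\tau\in[T,T_+]$ there is $t\in[0,\tau-c_0]$ with
\[
W(\tau)\le W(t)+K|\log\ve|+C .
\]
Since $W\le K|\log\ve|$ on $[0,T]$, at most $|I|/c_0$ applications of this inequality give $W(T_+)\ls|\log\kappa|$. For large $j$ this contradicts Lemma~\ref{well}.
\end{proof}

\begin{lem}\label{lower}
We have $|(u,V(0)\psi_0)|\gs r$.
\end{lem}

\begin{proof}
Put $v(t)=V(t)B_t\psi(t)$ and $v_0=V(0)\psi_0$, so that we must estimate $\int_J(v(t),v_0)\,dt$.

First let $t\in J$ and $|t|\ge\rho$. Fix finitely many real symbols, homogeneous of degree one, which embed $T^*X\setminus0$ in a Euclidean space. By Lemma~\ref{return} one of them satisfies $|e(\gamma(t))-e(\gamma(0))|\gs\rho$. Let $E$ be a properly supported symmetric classical operator with principal symbol $e$, and put $E_t=hE-e(\gamma(t))$. Repeated use of Lemma~\ref{packet}(a) and (c) gives $\mn{E_t^lv(t)}+\mn{E_0^lv_0}\ls r^l$ for every $l$. The operators $E_0$ and $E_t$ commute, and $E_0-E_t=e(\gamma(t))-e(\gamma(0))$. The binomial formula therefore gives
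\[
|(v(t),v_0)|\ls(r/\rho)^l=\ve^l\qquad\text{for every }l .
\]
So these $t$ contribute $O(\ve r)$.

Now let $|t|\le\rho$. The packets are then in the same chart, so we may replace $V$ by $M$. We also have $B_t\psi(t)=\ol{a(\gamma(0))}\psi_0+O(\rho/\kappa)$ in $L^2$. Let $\ell$ be the affine function $\w{df(\gamma(0)),\,\cdot-\gamma(0)}$. Since $\ddot\gamma=O(1)$ and $\w{df,\dot\gamma}=0$, the polynomial $q_t\circ\Theta_t-\ell^t$ has constant term $O(\rho^2)$, linear coefficients $O(\rho r)$ and quadratic coefficients $O(r^2/\kappa)$. All of these are $O(\rho^2/\kappa)$, so \eqref{egorov}, \eqref{schr} and Duhamel's formula give
\[
\mn{M(t)\psi_0-e^{-it\op(\ell)/h}M(0)\psi_0}\ls\frac{\rho^3}{\kappa h}=\frac\kappa{\ve^2}\le\ve^2 .
\]
Since $df$ vanishes on $L(0)$, we have $\ell^0(y,\eta)=r'\w{y_0,\eta}$ with $|y_0|=|df|\cong1$. Thus $M(0)^{-1}e^{-it\op(\ell)/h}M(0)$ is translation by $ty_0/r$, and
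\[
(v(t),v_0)=\ol{a(\gamma(0))}\,e^{-t^2|y_0|^2/4r^2}+O(\ve^2).
\]
The integral of the first term over $|t|\le\rho$ has modulus $\cong r$, and that of the second is $O(\ve^2\rho)=O(\ve r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $P$ is microlocally solvable at $\Gamma$, and take $N$, $\nu$ and $A$ as in \eqref{apriori}. Choose $K$ so large that $\ve^Kh^{1-m-\nu}\le h^{N+1}$, and let $u$ be given by \eqref{udef}. By Proposition~\ref{upper}, the right hand side of \eqref{apriori} is $O(h^{N+1})$. Lemmas~\ref{lower} and~\ref{packet}(b) then give
\[
r\ls\mn u_{(-N)}\mn{V(0)\psi_0}_{(N)}\ls h^{N+1}h^{-N}=rr' .
\]
This is impossible, since $r'\to0$ as $j\to\infty$.
\end{proof}

\begin{rem}
The proof is unchanged if $\ve=\kappa^\delta$ with $0<\delta\le1/6$, provided that $\kappa^{14/3}$ and $\kappa^{4/3}$ in \eqref{h2} and \eqref{h4} are replaced by $\ve^4\kappa^4$ and $\ve^2\kappa$. So Theorem~\ref{main} remains true with any exponents larger than $4$ and $1$ in place of $14/3$ and $4/3$.
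\end{rem}

\end{document}
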